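# Categorical centres and Artin vanishing

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over an algebraic closure of $\mathbf F_p$, with Borel subgroup $B=TU$. Let $\phi$ be an automorphism of the abstract group $G$ which preserves $B$ and $T$, and assume that $\phi$ or $\phi^{-1}$ is a morphism of varieties. To $\phi$ one attaches a family of simple perverse sheaves on $G$, called character sheaves. For $\phi=1$ they are the usual ones. For an algebraic automorphism they are the character sheaves on a component of a disconnected group. For a Frobenius map they amount to the irreducible representations of the finite group $G^\phi$.

Each character sheaf belongs to a $\phi$-stable two-sided cell $\mathbf c$ of the monodromic Hecke algebra, and $\mathbf c$ also determines a semisimple monoidal category $\mathcal J$. Lusztig [L6, Theorem 7.3] proved that truncated restriction is an equivalence from the category of sums of character sheaves belonging to $\mathbf c$ to the $\phi$-centre of $\mathcal J$. This paper gives a short proof of that theorem, for the same functor and in all the cases of [L6] (see Theorem 5.2 and 5.3). The proof makes no distinction between these cases. It also applies to the Suzuki and Ree groups.

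The closest earlier results are the following:

(i) the theorem of Bezrukavnikov, Finkelberg and Ostrik [BFO] on character sheaves in characteristic zero;

(ii) Lusztig's theorems on unipotent character sheaves [L3], unipotent representations [L4] and character sheaves on $G$ [L5], all contained in [L6];

(iii) Eteve's computation [E] of the categorical trace of Frobenius on the untruncated Hecke category;

(iv) Reeves's proof [R] for unipotent representations of split groups, which starts from (iii) and uses $(\infty,2)$-categories. The comparison of his families and his equivalence with Lusztig's is left open there.

**0.2.** As in (i) and (ii), the aim is to show that truncated induction followed by truncated restriction produces the free objects of the centre. The functors, the use of a kernel on $(G/U)^4$ and the formula for its leading term are due to Lusztig, as is the truncation device of 1.2 (see [L3, 1.12]). We change four steps.

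(a) In [L6, 6.1, 6.2, 6.6], the degree bounds and the dimensions of Hom spaces come from the multiplicity formula, the disjointness theorem and the orthogonality relations of [L1], and from their analogues for character sheaves. We use none of these. One application of Artin's vanishing theorem supplies the missing bound (4.2).

(b) The adjunction between the truncated functors is then read off from the ordinary adjunction (4.3). Convolution of character sheaves [L6, 6.14–7.1] is not needed.

(c) The analysis of the kernel along Bruhat strata [L6, 4.4–4.11] is replaced by Schur's lemma (3.4).

(d) The comparison of two half-braidings [L6, 4.15–4.21] is replaced by the observation that *any* half-braiding which comes from the kernel gives a free object (2.5).

Exactness properties of the horocycle transform, related to (a), are studied in [BFO], [CY], [GIT]. The use of this transform to study character sheaves and their cells is old; see [MV], [L2, §41], [BFO]. The description of free objects in 2.4 is standard; see [ENO, Proposition 5.4], [DS].

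Apart from general results on perverse sheaves, weights and quotient categories, the proof quotes only the properties of the Hecke algebra and of $\mathcal J$ stated in 2.2 and 2.3(a). These do not involve character sheaves.

**0.3.** *Notation.* Put $X=G/U$, $\mathcal B=G/B$, $\nu=\dim U$, $\rho=\dim T$ and $N=\dim X=\nu+\rho$. The torus $T$ acts on $X$ on the right. We replace varieties by their perfections. This does not affect sheaves, and it makes $\phi$ an automorphism of $G$ and of $X$.

We write $\mathcal D(V)$ for the bounded constructible derived category of $\bar{\mathbf Q}_l$-sheaves on $V$ (with $l\ne p$), $\mathfrak D$ for Verdier duality, and $M^j$ for the $j$-th perverse cohomology of $M$. Truncations are perverse. A *constituent of $M$ in degree $j$* is a composition factor $P$ of $M^j$, with any mixed structure forgotten. Its multiplicity is $(P:M^j)$.

Mixed complexes are taken over a finite field over which all the data are defined. We choose it so large that each of the finitely many simple perverse sheaves in use has a mixed structure pure of weight $0$, and we fix such structures. Put $M\langle m\rangle=M[m](m/2)$, and let $gr_0$ denote the weight $0$ subquotient of a mixed perverse sheaf. We freely use the weight estimates, the decomposition theorem and the relative hard Lefschetz theorem [BBD, §5].

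We write $M(f(x))$ for $f^*M$, and $\int_y$ for the direct image with compact support under the map which forgets $y$. Such expressions are identified with one another by base change and the projection formula.

## Contents

1. Leading terms.
2. The monoidal category $\mathcal J$ and its $\phi$-centre.
3. Restriction, induction and their composite.
4. The two-sided cell of a character sheaf.
5. The equivalence.

## 1. Leading terms

**1.1.** Call $R$ a *top* of $M$ if there is a morphism $M\to R$ whose fibre is an iterated extension of complexes $R[j]$ with $j\ge1$. Call $R$ a *bottom* of $M$ if there is a morphism $R\to M$ whose cone is an iterated extension of complexes $R[-j]$ with $j\geq1$. Tate twists are ignored in the fibre and the cone. Both notions are preserved by triangulated functors. The long exact sequence gives:

(a) *If $R$ is a top (resp. bottom) of $M$, then $R$ and $M$ have the same constituents. Each constituent has the same highest (resp. lowest) degree in both, and in that degree it is absent from the kernel and cokernel of the map on perverse cohomology.*

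Let $q:V\to\bar V$ be a torsor under a torus of dimension $r$. The cohomology sheaves of $q_!\bar{\mathbf Q}_l$ and $q_*\bar{\mathbf Q}_l$ are constant. They lie in degrees $[r,2r]$ and $[0,r]$ respectively, and have rank one at the ends of these intervals. Hence:

(b) *Any $R\in\mathcal D(\bar V)$ is a top of $q_!q^*R\langle2r\rangle$, and a bottom of $q_!q^*R[r]$ and of $q_*q^*R$.*

If instead $M\in\mathcal D(V)$ is equivariant up to a nontrivial Kummer local system on the torus, then $q_!M=q_*M=0$.

**1.2.** Fix a finite set $\Omega$ of simple perverse sheaves on $V$ and two disjoint subsets $\Sigma,\Lambda\subset\Omega$. Let $\mathcal E$ be the category of mixed complexes of weight $\le0$ whose constituents lie in $\Omega$, and whose constituents in degrees $>0$ lie in $\Lambda$. For $M\in\mathcal E$, the *leading term* $\operatorname{lt}M$ is the sum of the isotypic components of $gr_0(M^0)$ indexed by $\Sigma$. There are natural morphisms in $\mathcal E$
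$$M\longleftarrow\tau_{\le0}M\longrightarrow\operatorname{lt}M.\tag{a}$$

Let $(V',\Omega',\Sigma',\Lambda')$ be a second such datum. Let $F$ be a functor from complexes on $V$ to complexes on $V'$, composed of inverse images, direct images with compact support, tensor products with complexes of weight $\le0$, and shifts $\langle m\rangle$. Such a functor does not raise weights. Call $F$ *admissible* if for each $P\in\Omega$:

(i) $FP\in\mathcal E'$;

(ii) if $P\notin\Sigma$, then $(FP)^0$ has no constituent in $\Sigma'$;

(iii) if $P\in\Lambda$, then all constituents of $FP$ lie in $\Lambda'$.

We show:

(b) *If $F$ is admissible, then $F(\mathcal E)\subset\mathcal E'$ and $\operatorname{lt}\circ F$ inverts both arrows in (a). Thus $\operatorname{lt}FM=\operatorname{lt}F(\operatorname{lt}M)$, naturally in $M$.*

The inclusion follows from (i) and (iii) by dévissage. Let $\operatorname{lt}_jM'$ be the $\Sigma'$-part of $gr_0(M'^j)$. The $\operatorname{lt}_j$ form a cohomological functor. So it suffices to prove that $\operatorname{lt}_jFM_1=0$ for $j\ge0$, where $M_1$ is the fibre of either arrow.

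For the first arrow, all constituents of $M_1$ lie in $\Lambda$, and (iii) applies. For the second, $M_1$ is built from a complex in degrees $<0$, a perverse sheaf of weights $<0$, and a perverse sheaf with no constituent in $\Sigma$. Condition (i) disposes of the first piece, and of all three when $j>0$. For $j=0$, weights dispose of the second piece and (ii) of the third. This proves (b).

**1.3.** By 1.2(a), the localization of $\mathcal E$ at the morphisms inverted by $\operatorname{lt}$ is the category of pure perverse sheaves of weight $0$ with constituents in $\Sigma$. By 1.2(b), admissible functors preserve these morphisms. Hence admissible functors descend to the pure categories, together with their composites, the natural transformations between them, and all commutative diagrams formed from these. The same holds for functors of several variables which are admissible in each.

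A pure object is canonically $\bigoplus_{P\in\Sigma}V_P\otimes P$, where the $V_P$ are Frobenius modules. All our functors and transformations commute with tensoring by such modules. We may therefore forget the Frobenius action on multiplicity spaces. This gives functors and transformations between the semisimple categories $\mathcal C(\Sigma)$ of direct sums of objects of $\Sigma$, without mixed structure. We call this procedure *passing to leading terms*.

**1.4.** Let $M$ be a mixed perverse sheaf of weights $\le0$, and let $P$ be simple and pure of weight $0$. Form $\operatorname{Hom}(M,P)$ without regard to mixed structures, either among perverse sheaves or in a Frobenius-stable Serre quotient in which $P\neq0$. Frobenius acts on this space.

(a) *If $\operatorname{Hom}(M,P)$ is pure of weight $0$, its dimension is $(P:gr_0M)$.*

Indeed, let $M'\subset M$ be the part of weights $<0$. Then $\operatorname{Hom}(M',P)$ has weights $>0$, so every morphism $M\to P$ factors through the semisimple object $gr_0M$.

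## 2. The monoidal category $\mathcal J$ and its $\phi$-centre

**2.1.** Let $W$ be the Weyl group. Let $I$ be the set of pairs $i=w\cdot\lambda$, where $w\in W$ and $\lambda$ is a Kummer local system on $T$, up to isomorphism. The subvariety $\{(xU,yU);\,x^{-1}y\in U\dot wTU\}$ of $X^2$ maps to $T$. Let $\mathbf L_i$ be the simple perverse sheaf on $X^2$ obtained by intermediate extension from the inverse image of $\lambda$.

For $n$ prime to $p$, let $I_n\subset I$ be the finite subset where $\lambda^n$ is trivial. Let $G$ act diagonally on $X^2$, and let $t\in T$ act by $t^n$ on one of the two factors. The orbits of $G\times T$ are the subvarieties above, and the stabilizers have component group $\{t;\,t^n=1\}$. Hence:

(a) *The simple $G\times T$-equivariant perverse sheaves on $X^2$ are the $\mathbf L_i$ with $i\in I_n$.*

Let $\sigma$ exchange the two factors of $X^2$, and put $L^\vee=\mathfrak D\sigma^*L$. Then $\mathbf L_i^\vee\cong\mathbf L_{i^!}$, where $i^!=w^{-1}\cdot w(\lambda)$. Define
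$$(L*L')(x_0,x_2)=\int_{x_1}L(x_0,x_1)\otimes L'(x_1,x_2)\langle-\nu\rangle.$$

The perverse sheaf $\mathbf L_i(x_0,x_1)\otimes\mathbf L_k(x_1,x_2)\langle-N\rangle$ is equivariant, up to a Kummer system, along the $T$-torsor $q:X^3\to X\times\mathcal B\times X$. If this system is nontrivial, put $S_{i,k}=0$. Otherwise the sheaf is $q^*P\langle\rho\rangle$ with $P$ perverse and pure, and we let $S_{i,k}$ be the direct image of $P$ on $X^2$. It is a direct sum of shifts of the $\mathbf L_j$. Put
$$h_{i,k,j}=\sum_m(\mathbf L_j:S_{i,k}^m)\,v^m.$$
From 1.1(b) we get:

(b) *$S_{i,k}$ is a top of $\mathbf L_i*\mathbf L_k$ and a bottom of $\mathbf L_i*\mathbf L_k[-\rho]$.*

**2.2.** The $h_{i,k,j}$ are the structure constants of the canonical basis of the monodromic Hecke algebra, and are invariant under $v\mapsto v^{-1}$; see [L5, §§1, 2] and [LY, §3].

Let $\preceq$ be the preorder on $I$ generated by the relations $j\preceq i$ and $j\preceq k$ whenever $h_{i,k,j}\neq0$. Its equivalence classes are the two-sided cells. We write $j\prec i$ if $j\preceq i$ and the two cells differ. If $j\preceq i\in I_n$, then $j\in I_n$. Let $a(j)$ be the largest degree of any $h_{i,k,j}$. We need the following consequences of the properties Q1–Q10 established in [L5, 1.9, 1.11].

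(a) *The function $a$ is constant on cells, and $j\prec i$ implies $a(j)>a(i)$. The elements $i$ and $i^!$ lie in the same cell.*

(b) *If $\deg h_{i,k,j}=a(j)$, then $i,k,j$ lie in the same cell. For each $i$, this equality holds for some $k$ and $j$.*

The functor $\phi^*$ commutes with $*$ and permutes the $\mathbf L_i$, $i\in I_n$. So it permutes the cells in $I_n$ and respects their order.

**2.3.** Let $\mathbf c\subset I_n$ be a cell and let $a=a(\mathbf c)$. On $X^2$ we use the datum
$$\Omega=\{\mathbf L_i;\,i\in I_n\},\qquad\Sigma=\{\mathbf L_i;\,i\in\mathbf c\},\qquad\Lambda=\{\mathbf L_i\in\Omega;\,\mathbf c\not\preceq i\}.$$
Put $L\odot L'=L*L'\langle a\rangle$.

Suppose that $\mathbf L_j\notin\Lambda$ is a constituent of $\mathbf L_i\odot\mathbf L_k$ in degree $m$. By 2.1(b) and 2.2, neither $\mathbf L_i$ nor $\mathbf L_k$ is in $\Lambda$, and $m\le a(j)-a\le0$. Moreover $m=0$ forces $i,k,j\in\mathbf c$. Thus $\odot$ is admissible in each variable.

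Passing to leading terms gives an associative product on $\mathcal J=\mathcal C(\Sigma)$. This is Lusztig's truncated convolution [L5, 2.24], and we write it as juxtaposition. We quote from [L5, 4.4, 4.7, 4.8]:

(a) *$\mathcal J$ has a unit object $\mathbf 1$ and is rigid. The dual of $\mathbf L_i$ is $\mathbf L_i^\vee$.*

**2.4.** In 2.4 and 2.5 assume that $\mathbf c$ is $\phi$-stable. Then $\phi^*$ is a monoidal autoequivalence of $\mathcal J$.

A *half-braiding* on $E\in\mathcal J$ is a family of isomorphisms $e_Y:(\phi^*Y)E\to EY$, natural in $Y\in\mathcal J$, such that $e_{YY'}=(e_Y1)\circ(1e_{Y'})$. Taking $Y=Y'=\mathbf 1$ shows that $e_{\mathbf 1}=\mathrm{id}$. The *$\phi$-centre* $\mathcal Z$ is the category of objects equipped with a half-braiding, its morphisms being those which commute with the half-braidings. It is abelian, and the forgetful functor to $\mathcal J$ is exact and faithful.

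The evaluation $YY^\vee\to\mathbf 1$ converts $e_Y$ into a morphism
$$m^E_Y:(\phi^*Y)EY^\vee\to E.$$
We have $m^E_{YY'}=m^E_Y\circ(1m^E_{Y'}1)$. A morphism commutes with the $e_Y$ exactly when it commutes with the $m_Y$.

Given $\eta:L\to E$ in $\mathcal J$, put $\mu_Y=m_Y^E\circ(1\eta1)$. Below, $y$ runs over the simple objects of $\mathcal J$. We show:

(a) *Suppose that the $\mu_y$ define an isomorphism $\bigoplus_y(\phi^*y)Ly^\vee\to E$. Then $E$ is free on $L$: for each $E'\in\mathcal Z$, composition with $\eta$ is a bijection $\operatorname{Hom}_{\mathcal Z}(E,E')\to\operatorname{Hom}_{\mathcal J}(L,E')$.*

Let $u:L\to E'$. A morphism $\tilde u$ of $\mathcal Z$ with $\tilde u\circ\eta=u$ must satisfy
$$\tilde u\circ\mu_Y=m_Y^{E'}\circ(1u1).\tag{b}$$
There is a unique $\tilde u$ in $\mathcal J$ satisfying (b) for simple $Y$. By additivity it satisfies (b) for all $Y$. The case $Y=\mathbf 1$ gives $\tilde u\circ\eta=u$. The case of a product $Yy$ gives
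$$\tilde u\circ m^E_Y\circ(1\mu_y1)=\tilde u\circ\mu_{Yy}=m^{E'}_{Yy}\circ(1u1)=m_Y^{E'}\circ(1\tilde u1)\circ(1\mu_y1).$$
As this holds for all $y$, the morphism $\tilde u$ commutes with $m_Y$. This proves (a).

**2.5.** Let $\mathcal J$ act on $\mathcal J\boxtimes\mathcal J$ by $Y(Q\boxtimes Q')Y'=YQ\boxtimes Q'Y'$. For $L\in\mathcal J$, the functor $\vartheta_L:Q\boxtimes Q'\mapsto QLQ'$ commutes with both actions. Put
$$\Pi=\bigoplus_y\phi^*y\boxtimes y^\vee.$$
We show:

(a) *Let $E=\vartheta_L(\Pi)$ carry a half-braiding of the form $e_Y=\vartheta_L(b_Y)$, where the $b_Y:(\phi^*Y)\Pi\to\Pi Y$ are isomorphisms in $\mathcal J\boxtimes\mathcal J$. Then $E$ is free on $L$.*

Write $\mathbf 1=\bigoplus d$, a sum of pairwise nonisomorphic simple objects. Let $\eta_0:\phi^*\mathbf 1\boxtimes\mathbf 1^\vee\to\Pi$ be the projection onto $\bigoplus_d\phi^*d\boxtimes d^\vee$ followed by the inclusion. Put $\eta=\vartheta_L(\eta_0):L\to E$.

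Then $\mu_y=\vartheta_L(\mu_y^0)$, where $\mu^0_y:\phi^*y\boxtimes y^\vee\to\Pi$ corresponds by duality to the composite
$$\phi^*y\boxtimes\mathbf 1\xrightarrow{\ 1\eta_0\ }(\phi^*y)\Pi\xrightarrow{\ b_y\ }\Pi y.$$
The first arrow is nonzero, because $yd\ne0$ for some $d$ and $\eta_0$ is a split injection on $\phi^*d\boxtimes d^\vee$. The second arrow is invertible. Hence $\mu_y^0\neq0$.

The objects $\phi^*y\boxtimes y^\vee$ are simple and pairwise nonisomorphic, and $\Pi$ is their sum. So the $\mu^0_y$ together form an isomorphism. Now apply $\vartheta_L$ and use 2.4(a).

## 3. Restriction, induction and their composite

**3.1.** Consider the maps $G\xleftarrow{\pi}G\times X\xrightarrow{f}X^2$, where $\pi$ is the projection and $f(g,x)=(x,g\phi(x))$. The map $f$ is smooth of relative dimension $\nu$. Put
$$\zeta=f_!\pi^*\langle N\rangle,\qquad\chi_*=\pi_*f^*\langle\nu-\rho\rangle.$$
Then $\chi_*$ is right adjoint to $\zeta$. For $K\in\mathcal D(G)$ and $Y\in\mathcal D(X^2)$ we have
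$$\begin{aligned}(\phi^*Y*\zeta K)(x,x')&=\int_gK(g)\otimes Y(\phi(x),g^{-1}x')\langle\rho\rangle,\\(\zeta K*Y)(x,x')&=\int_gK(g)\otimes Y(g\phi(x),x')\langle\rho\rangle.\end{aligned}\tag{a}$$
A $G$-equivariant structure on $Y$ identifies the two integrands. It therefore gives an isomorphism
$$\beta_Y:\phi^*Y*\zeta K\xrightarrow{\sim}\zeta K*Y.\tag{b}$$
This is natural in $K$ and in the equivariant complex $Y$. The equivariant structure on $Y*Y'$ is obtained from those of the two factors, so $\beta_{Y*Y'}=(\beta_Y*1)\circ(1*\beta_{Y'})$.

**3.2.** Fix $n$. For $L\in\mathcal D(X^2)$ put
$$(\chi_!L)(g)=\int_{(t,x)\in T\times X}L(x,g\phi(x)t^n)\langle\nu+3\rho\rangle.$$

Let $i=w\cdot\lambda\in I_n$. The perverse sheaf $f^*\mathbf L_i\langle\nu\rangle$ is equivariant along $q:G\times X\to G\times\mathcal B$ up to the Kummer system $w(\lambda)^{-1}\otimes\phi^*\lambda$. If this system is nontrivial, put $R_i=0$. Otherwise the sheaf is $q^*P\langle\rho\rangle$ with $P$ perverse and pure of weight $0$, and we let $R_i$ be the direct image of $P$ on $G$.

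The complex $R_i$ does not depend on $n$. It is pure of weight $0$, hence a direct sum of shifted simple perverse sheaves. By relative hard Lefschetz,
$$(A:R_i^m)=(A:R_i^{-m})\quad\text{for all simple }A\text{ and all }m.\tag{a}$$
The *character sheaves* are the constituents of the $R_i$, $i\in I$.

For $L=\mathbf L_i$, the integrand defining $\chi_!L$ is pulled back from $G\times X$, by 2.1(a). Applying 1.1 to $q$ and to the $T^2$-torsor $G\times T\times X\to G\times\mathcal B$, we get:

(b) *$R_i$ is a top of $\chi_!\mathbf L_i$ and a bottom of $\chi_*\mathbf L_i$, through morphisms of mixed complexes.*

**3.3.** The constructions of 3.1 make sense with a parameter $(x_1,x_2)\in X^2$. Then $\zeta$ takes complexes on $G\times X^2$ to complexes on $X^4=\{(x_0,x_1,x_2,x_3)\}$. Left and right convolution act on the variables $x_0$ and $x_3$. On $G\times X^2$ and on $X^4$ put
$$\Theta_LM=\int_{x_1,x_2}M\otimes L(x_1,x_2)\langle-2\nu\rangle.$$
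This operation involves only the parameter. The identification of the integrands in 3.1(a) does not involve the parameter. Hence $\Theta_L$ commutes with $\zeta$, with both convolutions and with $\beta_Y$. Also
$$\Theta_L(Q\boxtimes Q')=Q*L*Q'.\tag{a}$$

Let $K_0$ be the direct image with compact support of $\bar{\mathbf Q}_l\langle3N\rangle$ under the map $G\times T\times X\to G\times X^2$, $(g,t,x)\mapsto(g,x,g\phi(x)t^n)$. Then $\chi_!L=\Theta_LK_0$. Define the *kernel* $\mathcal K=\zeta K_0$. We obtain:

(b) *$\zeta\chi_!L=\Theta_L\mathcal K$. The isomorphism $\beta_Y$ for $\chi_!L$ is the image under $\Theta_L$ of an isomorphism $\phi^*Y*\mathcal K\to\mathcal K*Y$.*

Explicitly, $\mathcal K=\theta_!\bar{\mathbf Q}_l\langle4N\rangle$, where $\theta:G\times T\times X^2\to X^4$ is given by
$$\theta(g,t,x_0,x_1)=(x_0,\,x_1,\,g\phi(x_1)t^n,\,g\phi(x_0)).$$
In particular $\mathcal K$ has weight $\le0$.

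**3.4.** We show:

(a) *Every constituent of $\mathcal K$ has the form $\mathbf L_k\boxtimes\mathbf L_{k'}$ with $k,k'\in I_n$. We have $\mathcal K^j=0$ for $j>0$, and, forgetting mixed structures,*
$$gr_0(\mathcal K^0)\cong\bigoplus_{k\in I_n}\phi^*\mathbf L_k\boxtimes\mathbf L_k^\vee.$$

Let $(g_1,g_2,t_1,t_2)\in G^2\times T^2$ act on $X^4$ by
$$(x_0,x_1,x_2,x_3)\mapsto(g_1x_0,\,g_1x_1t_1^n,\,g_2x_2t_2^n,\,g_2x_3).$$
The map $\theta$ is equivariant if $(g,t)$ is sent to $(g_2g\phi(g_1)^{-1},\,tt_2\phi(t_1)^{-1})$. The first assertion now follows from 2.1(a).

Let $Q,Q'$ be among the $\mathbf L_k$, $k\in I_n$. By the equivariance of $Q'$, the complex $\theta^*(\mathfrak DQ\boxtimes\mathfrak DQ')$ is the inverse image of $\mathfrak DQ\otimes\sigma^*\phi^*\mathfrak DQ'$ under the projection to $X^2$. Verdier duality and the Künneth formula give, compatibly with Frobenius,
$$\begin{aligned}R\operatorname{Hom}(\mathcal K,Q\boxtimes Q')^*&=R\Gamma_c\big(X^4,\mathcal K\otimes(\mathfrak DQ\boxtimes\mathfrak DQ')\big)\\&=R\Gamma_c(G\times T)\langle4N\rangle\otimes R\operatorname{Hom}(\mathfrak DQ,\sigma^*\phi^*Q')^*.\end{aligned}$$
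Since $\dim(G\times T)=2N$, the first factor lies in degrees $\le0$ and equals $\bar{\mathbf Q}_l$ in degree $0$. The second factor lies in degrees $\le0$ because both of its arguments are perverse.

Thus $\operatorname{Hom}(\mathcal K,Q\boxtimes Q'[-j])=0$ for $j>0$. Taking a simple quotient of the highest nonzero $\mathcal K^j$ gives the second assertion. In degree $0$ we find
$$\operatorname{Hom}(\mathcal K^0,Q\boxtimes Q')=\operatorname{Hom}(\mathfrak DQ,\sigma^*\phi^*Q').$$
By Schur's lemma this space is one-dimensional of weight $0$ if $Q\cong\phi^*(Q'^\vee)$, and is zero otherwise. The last assertion follows from 1.4(a).

## 4. The two-sided cell of a character sheaf

**4.1.** We say that a constituent $\mathbf L_j$ lies in $\mathbf c$, or is $\preceq\mathbf c$, if $j$ has this property. We show:

(a) *Let $i$ lie in the cell $\mathbf c$, and let $A$ be a constituent of $R_i$ in degree $r$. Then every constituent of $\zeta A$ is an $\mathbf L_j$ with $j\preceq\mathbf c$. Those in $\mathbf c$ have degree $\le2a(\mathbf c)-r$.*

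By 3.3 and 3.4, $\zeta\chi_!\mathbf L_i$ is an iterated extension of complexes $\mathbf L_k*\mathbf L_i*\mathbf L_{k'}[m]$ with $m\ge0$. By 2.1(b), its constituents are $\preceq\mathbf c$, and those in $\mathbf c$ have degree $\le2a(\mathbf c)$. The same is then true of its top $\zeta R_i$, which has $\zeta A[-r]$ as a direct summand. This proves (a).

(b) *For each character sheaf $A$ there is a unique cell $\mathbf c_A$ such that $A$ is a constituent of $R_j$ for some $j\in\mathbf c_A$, and $\mathbf c_A\preceq i$ whenever $A$ is a constituent of $R_i$. All constituents of $\zeta A$ are $\preceq\mathbf c_A$, and at least one lies in $\mathbf c_A$.*

Choose $i$ such that $A$ is a constituent of $R_i$, and let $r$ be its lowest degree there. Compose a split injection $A\to R_i[r]$ with $R_i[r]\to\chi_*\mathbf L_i[r]$. By 1.1(a), the composite is nonzero on perverse cohomology in degree $0$. By adjunction it factors through $\chi_*\zeta A$.

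So $A$ is a constituent of $\chi_*\zeta A$. It is therefore a constituent of $\chi_*\mathbf L_j$, and hence of $R_j$, for some constituent $\mathbf L_j$ of $\zeta A$. By (a), the cell of $j$ has all the stated properties. Uniqueness is clear.

**4.2.** *For the rest of this section fix a cell $\mathbf c$ and put $a=a(\mathbf c)$.* We show:

(a) *If $\mathbf c_A=\mathbf c$, then the constituents of $\zeta A$ which lie in $\mathbf c$ have degree $\ge a$.*

Let $Y=\bigoplus_{k\in\mathbf c}\mathbf L_k$. The complex $A(g)\otimes Y(g\phi(x),x')$ on $G\times X^2$ is perverse, since an automorphism carries it to $A\boxtimes Y$. The projection $G\times X^2\to X^2$ is affine. By Artin's theorem [BBD, 4.1.2], direct image with compact support along it is left t-exact. So 3.1(a) gives
$$(\zeta A*Y)^j=0\quad\text{for }j<-\rho.\tag{b}$$

Let $i\in\mathbf c$. By 2.1(b) and 2.2(b), the lowest degree in which $\mathbf L_i*Y$ has a constituent in $\mathbf c$ is exactly $-a-\rho$. For $i\prec\mathbf c$ it has no such constituent.

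Let $m$ be the lowest degree in which $\zeta A$ has a constituent in $\mathbf c$. Filter $\zeta A$ by its truncations, refined by composition series. Let $\mathbf L_i[-m]$ be the first subquotient with $i\in\mathbf c$. After convolution with $Y$, it contributes a constituent in $\mathbf c$ in degree $m-a-\rho$. This constituent survives in $\zeta A*Y$: the earlier subquotients contribute nothing in $\mathbf c$, and the later ones contribute nothing in $\mathbf c$ in degree $m-a-\rho-1$. By (b) we get $m\ge a$, which proves (a).

Combining (a) with 4.1(a), 4.1(b) and 3.2(a), we obtain:

(c) *If $i\in\mathbf c$ and $\mathbf c_A=\mathbf c$, then $A$ occurs in $R_i$ only in degrees between $-a$ and $a$.*

We also note:

(d) *The cell $\mathbf c_A$ is $\phi$-stable.*

Indeed, we saw that $\zeta A*Y\cong\phi^*Y*\zeta A$ has a constituent in $\mathbf c$, so $\mathbf c\preceq\phi^*\mathbf c$. Equality follows because $\phi^*$ is an automorphism of a finite ordered set of cells.

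**4.3.** Let $\mathbf c_A=\mathbf c$. We show:

(a) *All constituents of $\zeta A$ which lie in $\mathbf c$ have degree $a$. For $i\in\mathbf c$ we have*
$$\big(\mathbf L_i:gr_0((\zeta A\langle a\rangle)^0)\big)=(A:R_i^a),$$
*and this number is nonzero for some $i\in\mathbf c$.*

On $X^2$, take the Verdier quotient of the complexes with constituents $\preceq\mathbf c$ by those with constituents $\prec\mathbf c$. On $G$ do the same with character sheaves, using the cells defined in 4.1(b). In each case the quotient has a t-structure for which the quotient functor is t-exact, and its heart is the corresponding Serre quotient. This holds for any Serre subcategory of the heart of a bounded t-structure; see for instance [BR, §A.2].

By 4.1(b) and 3.2(b), the functors $\zeta$ and $\chi_*$ pass to the quotients. So do the unit and counit, and the functors remain adjoint. In the quotients we therefore have
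$$\operatorname{Hom}(\zeta A\langle m\rangle,\mathbf L_i)=\operatorname{Hom}(A,\chi_*\mathbf L_i\langle-m\rangle),\tag{b}$$
compatibly with Frobenius. By 4.2(c) and 3.2(b), the image of $\chi_*\mathbf L_i$ lies in degrees $\ge-a$, and its cohomology in degree $-a$ is the image of $R_i^{-a}$.

The image of $\zeta A$ is nonzero. Let $m$ be its highest degree. The left side of (b) is then nonzero for some $i\in\mathbf c$, so $m\le a$. With 4.2(a), this proves the first assertion.

For $m=a$, (b) becomes an equality of Hom spaces in the Serre quotients:
$$\operatorname{Hom}\big((\zeta A\langle a\rangle)^0,\mathbf L_i\big)=\operatorname{Hom}\big(A,(R_i\langle-a\rangle)^0\big).$$
We have just seen that this space is nonzero for some $i$. The right side is pure of weight $0$ and has dimension $(A:R_i^{-a})=(A:R_i^a)$. Now 1.4(a) completes the proof.

## 5. The equivalence

**5.1.** Let $\mathbf c\subset I_n$ be a $\phi$-stable cell and let $a=a(\mathbf c)$. On $G$ we use the datum
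$$\Omega=\{A;\,\mathbf c_A\preceq\mathbf c\},\qquad\Sigma=\{A;\,\mathbf c_A=\mathbf c\},\qquad\Lambda=\Omega-\Sigma.$$
Let $\mathcal E_G$ be the corresponding category of 1.2, and put $\mathcal C=\mathcal C(\Sigma)$.

By 4.1(b) and 4.3(a), the functor $\zeta\langle a\rangle$ is admissible. Passing to leading terms gives the *truncated restriction* $\underline\zeta:\mathcal C\to\mathcal J$.

For any $K\in\mathcal E_G$, the leading terms of the isomorphisms $\beta_Y$ form a half-braiding on $\operatorname{lt}(\zeta K\langle a\rangle)$, natural in $K$. Its multiplicativity follows from that of $\beta$, because the arrows 1.2(a) for $Y\odot Y'$ respect equivariant structures. Thus $\underline\zeta$ lifts to a functor
$$\Phi:\mathcal C\to\mathcal Z.$$
By naturality in $K$ and 1.2(b),
$$\Phi(\operatorname{lt}K)\cong\operatorname{lt}(\zeta K\langle a\rangle)\quad\text{in }\mathcal Z,\text{ for all }K\in\mathcal E_G.\tag{a}$$

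Let $L\in\mathcal J$. By 3.2(b) and 4.2(c), we have $\chi_!L\langle a\rangle\in\mathcal E_G$. Let $\underline\chi L\in\mathcal C$ be its leading term. For $A\in\Sigma$, the multiplicity of $A$ in $\underline\chi\mathbf L_i$ is $(A:R_i^a)$. So 4.3(a) gives:

(b) *$\dim\operatorname{Hom}_{\mathcal C}(\underline\chi L,K)=\dim\operatorname{Hom}_{\mathcal J}(L,\underline\zeta K)$ for $L\in\mathcal J$ and $K\in\mathcal C$. Each simple $A\in\mathcal C$ satisfies $\underline\zeta A\ne0$ and is a summand of some $\underline\chi L$.*

**Theorem 5.2** (Lusztig). *For every $\phi$-stable two-sided cell $\mathbf c$, the functor $\Phi:\mathcal C\to\mathcal Z$ is an equivalence of categories.*

We first show:

(a) *For $L\in\mathcal J$, the object $\Phi\underline\chi L$ is free on $L$.*

On $X^4$, let $\Omega$ consist of the $\mathbf L_k\boxtimes\mathbf L_{k'}$ with $k,k'\in I_n$. Let $\Sigma$ consist of those with $k,k'\in\mathbf c$, and $\Lambda$ of those with $\mathbf c\not\preceq k$ or $\mathbf c\not\preceq k'$. Then $\mathcal C(\Sigma)=\mathcal J\boxtimes\mathcal J$. By 3.4(a), $\mathcal K$ lies in the corresponding category $\mathcal E$, and $\operatorname{lt}\mathcal K\cong\Pi$.

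For $Y\in\mathcal J$, the functors $Y\odot(-)$, $(-)\odot Y$ and $\Theta_L\langle2a\rangle$ send $Q\boxtimes Q'$ to
$$(Y\odot Q)\boxtimes Q',\qquad Q\boxtimes(Q'\odot Y),\qquad Q\odot L\odot Q'.$$
By 2.3 they are admissible. Their leading terms are the two actions and the functor $\vartheta_L$ of 2.5. The isomorphisms by which $\Theta_L$ commutes with convolution become the associativity isomorphisms by which $\vartheta_L$ commutes with the actions.

Now pass to leading terms in 3.3(b) and use 5.1(a). We get
$$\Phi\underline\chi L\cong\operatorname{lt}(\Theta_L\mathcal K\langle2a\rangle)\cong\vartheta_L(\Pi),$$
with half-braiding $\vartheta_L(b_Y)$, where $b_Y$ is the leading term of the isomorphism $\phi^*Y\odot\mathcal K\to\mathcal K\odot Y$. So (a) follows from 2.5(a).

The functor $\Phi$ is faithful, since $\mathcal C$ is semisimple and $\Phi$ kills no simple object. By (a) and 5.1(b),
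$$\dim\operatorname{Hom}_{\mathcal Z}(\Phi\underline\chi L,\Phi K)=\dim\operatorname{Hom}_{\mathcal J}(L,\underline\zeta K)=\dim\operatorname{Hom}_{\mathcal C}(\underline\chi L,K).$$
Hence $\Phi$ is bijective on $\operatorname{Hom}(\underline\chi L,K)$. Every object of $\mathcal C$ is a summand of some $\underline\chi L$, so $\Phi$ is fully faithful.

Let $E\in\mathcal Z$, with underlying object $L\in\mathcal J$. By (a), the identity of $L$ extends to an epimorphism $\Phi\underline\chi L\to E$. Applying the same argument to its kernel presents $E$ as the cokernel of a morphism $\Phi K'\to\Phi K$. This morphism is $\Phi(u)$ for some $u$. Since $\mathcal C$ is semisimple, $\Phi$ is exact, and so $E\cong\Phi(\operatorname{coker}u)$. The theorem is proved. ∎

**5.3.** We check that this is the statement of [L6, Theorem 7.3]. In the notation of that paper, take $\phi=\mathbf e^s=\operatorname{Ad}(\tau^s)$ and identify $G$ with $\tilde G_s$ by $g\mapsto g\tau^s$. This covers cases A and B and every $s\in\mathbf Z$. Then $\mathcal J=\mathcal C^{\mathbf c}\tilde{\mathcal B}^2$, $\mathcal Z=\mathcal Z^{\mathbf c}_{\mathbf e^s}$ and $R_{w\cdot\lambda}=R^{\dot w}_{\lambda,s}\langle|w|+\dim G\rangle$.

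The cell $\mathbf c'$ attached to $A$ in [L6, 6.1] is defined as follows. Up to sign, the numbers $(A:R_i^m)$ are the coefficients of a nonzero linear combination of twisted characters of the Hecke algebra, evaluated at the basis element $c_i$. All the modules which appear belong to one cell, and this cell is $\mathbf c'$.

The element $c_i$ acts as zero on these modules unless $\mathbf c'\preceq i$. For $i\in\mathbf c'$, the coefficient of $v^{a(\mathbf c')}$ is the same combination of twisted characters of the asymptotic algebra, evaluated at $t_i$. By linear independence of these characters, it is nonzero for some $i\in\mathbf c'$. So $\mathbf c'$ has the two properties which characterize $\mathbf c_A$ in 4.1(b), and $\mathcal C=\mathcal C^{\mathbf c}\tilde G_s$.

Finally, base change identifies our $f_!\pi^*$ with the functor written $\epsilon_s^*\zeta$ in [L6]. Since $N+a=\rho+(\nu+a)$, our $\underline\zeta$ is the functor written $\tilde\epsilon_s\underline\zeta$ there. The half-braiding of [L6, 6.13, 7.2] is by definition the leading term of 3.1(b). So $\Phi$ is the functor $K\mapsto\overline{\tilde\epsilon_s\underline\zeta(K)}$.

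**5.4.** Suppose that some nonzero power of $\phi$ is a Frobenius map. By the Lang–Steinberg theorem, the action $x:g\mapsto xg\phi(x)^{-1}$ of $G$ on itself is transitive, with finite stabilizer $G^\phi$. Taking the stalk at $1$ therefore identifies character sheaves with irreducible representations of $G^\phi$.

Every irreducible representation arises in this way. By [DL, 7.7 and §11], it occurs in the compactly supported cohomology of a Deligne–Lusztig variety with coefficients in a rank one local system. By 1.1, it then occurs in $\chi_!$ of the extension by zero of one of the local systems of 2.1. Hence it occurs in some $\chi_!\mathbf L_i$, and so in $R_i$.

Theorem 5.2 and 4.2(d) now give a bijection between the irreducible representations of $G^\phi$ and the pairs consisting of a $\phi$-stable cell and a simple object of its $\phi$-centre, both taken up to isomorphism.

## References

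[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BFO] R. Bezrukavnikov, M. Finkelberg and V. Ostrik, *Character D-modules via Drinfeld center of Harish-Chandra bimodules*, Invent. Math. 188 (2012), 589–620.

[BR] R. Bezrukavnikov and S. Riche, *Modular affine Hecke category and regular centralizer*, arXiv:2206.03738.

[CY] T.-H. Chen and A. Yom Din, *A formula for the geometric Jacquet functor and its character sheaf analogue*, arXiv:1507.00606.

[DS] B. Day and R. Street, *Centres of monoidal categories of functors*, Contemp. Math. 431 (2007), 187–202.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. Math. 103 (1976), 103–161.

[E] A. Eteve, *Free monodromic Hecke categories and their categorical traces*, arXiv:2412.13323.

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. Math. 162 (2005), 581–642.

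[GIT] R. Gonin, A. Ionov and K. Tolmachov, *On a t-exactness property of the Harish-Chandra transform*, arXiv:2412.07146.

[L1] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, Princeton Univ. Press, 1984.

[L2] G. Lusztig, *Character sheaves on disconnected groups IX*, Represent. Theory 10 (2006), 353–379.

[L3] G. Lusztig, *Truncated convolution of character sheaves*, Bull. Inst. Math. Acad. Sin. (N.S.) 10 (2015), 1–72.

[L4] G. Lusztig, *Unipotent representations as a categorical centre*, Represent. Theory 19 (2015), 211–235.

[L5] G. Lusztig, *Non-unipotent character sheaves as a categorical centre*, Bull. Inst. Math. Acad. Sin. (N.S.) 11 (2016), 603–731.

[L6] G. Lusztig, *Non-unipotent representations and categorical centres*, arXiv:1611.08296.

[LY] G. Lusztig and Z. Yun, *Endoscopy for Hecke categories, character sheaves and representations*, Forum Math. Pi 8 (2020), e12.

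[MV] I. Mirković and K. Vilonen, *Characteristic varieties of character sheaves*, Invent. Math. 93 (1988), 405–418.

[R] W. Reeves, *Unipotent representations and the categorical trace of Frobenius*, arXiv:2609.39721.
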